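\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\newcommand{\Rbb}{\mathbb R}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a mixed hot spots theorem]{A short proof of the hot spots theorem for mixed eigenfunctions with small Dirichlet region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P05, 35B38}

\begin{abstract}
Hatcher showed that a first mixed Laplace eigenfunction of a convex planar domain has no interior critical points when the Dirichlet region is connected and has diameter below an explicit threshold. We give a short proof that needs no shape optimization and no structure theory of nodal sets. It also gives a larger threshold and a pointwise lower bound for the gradient.
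\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a bounded Lipschitz domain $\Omega\subseteq\Rbb^2$ and a non-empty compact set $D\subseteq\overline\Omega$ for which $\Omega\setminus D$ is non-empty and connected. We write $\lambda$ for the first eigenvalue, and $u\geq0$ for a first eigenfunction, of the mixed problem
\begin{equation}\label{mixed}
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega\setminus D,\\
u=0&\text{on }D,\\
\partial_\nu u=0&\text{on }\partial\Omega\setminus D,
\end{cases}
\end{equation}
understood in the weak sense. We keep the standing assumption of \cite{hatcher} that $u$ vanishes at every point of $D$, meaning that $u(x)\to0$ as $x$ approaches any such point. Thus $u$ is continuous in $\Omega$. Let $j_0\approx2.4048$ be the first positive zero of the Bessel function $J_0$.

\begin{thm}\label{main}
Let $\Omega$ be convex with diameter $d$, and put
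\[
R=\sqrt{\frac{|\Omega|}{\pi}},\qquad \alpha=\frac{2\pi}{j_0^2}\cdot\frac{d^2}{|\Omega|}.
\]
If $D$ is connected and has diameter at most $Re^{-1-\alpha}$, then $\nabla u\neq0$ throughout $\Omega\setminus D$. In particular, this holds whenever $D$ is connected and has diameter at most
\[
\epsilon=Re^{-2\alpha}=\sqrt{\frac{|\Omega|}{\pi}}\,\exp\Big(-\frac{4\pi}{j_0^2}\cdot\frac{d^2}{|\Omega|}\Big).
\]
\end{thm}

The last sentence is Hatcher's theorem \cite[Theorem 1.1]{hatcher}, with his constant.

\begin{remk}\label{credit}
The idea of comparing $u$ with a Bessel function centered at a supposed critical point is due to Miyamoto \cite{miyamoto}, and Hatcher adapted it to \eqref{mixed}. We keep that idea and simplify both halves of the proof built around it.

First, \cite{hatcher} bounds $\lambda$ by proving, in the manner of Weinberger \cite{wein}, that an annulus solves a shape optimization problem, and then estimating the eigenvalue of the annulus. We apply one test function directly on $\Omega$. Second, \cite{hatcher} uses the decomposition of a nodal set into arcs, a lemma on nodal loops, a count of nodal domains, and a further variational argument. We use one integral identity, which handles nodal domains of both signs, and one polygon. The only topological theorem needed is the Jordan curve theorem for polygons.
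\end{remk}

Theorem \ref{main} is a mixed analogue of Rauch's hot spots conjecture \cite{rauch,bb}, according to which second Neumann eigenfunctions take their extreme values only on the boundary. A recent preprint \cite{openai} gives a proof of that conjecture for smooth simply connected planar domains; we make no use of it. Miyamoto's method has also been applied by Rohleder \cite{rohleder} to locate critical points, and in curved geometries by Hatcher \cite{hyperbolic} and by Deng, Jiang, and Yang \cite{djy}. Each of these three papers goes through the count of nodal domains.

We deduce Theorem \ref{main} from two propositions, neither of which requires convexity.

\begin{prop}\label{quotient}
Let $\Omega$ be simply connected and $D$ connected. Let $w$ be smooth and positive on $\overline\Omega$, with $-\Delta w=\lambda w$ in $\Omega$ and $\partial_\nu w\leq0$ almost everywhere on $\partial\Omega\setminus D$. Then $u/w$ has no critical points in $\Omega\setminus D$.
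\end{prop}

\begin{prop}\label{estimate}
Let $R=\sqrt{|\Omega|/\pi}$ and $L>1$. If $D$ lies in a closed disk of radius $Re^{-L}$, then
\[
\lambda\leq\frac{2\pi}{(L-1)|\Omega|}.
\]
\end{prop}

Section \ref{eigen} proves Proposition \ref{estimate}, and Section \ref{proofs} proves Proposition \ref{quotient} and Theorem \ref{main}. Section \ref{examples}, which is not needed for the main theorem, contains examples and the gradient bound.

\section{A first mixed eigenvalue estimate}\label{eigen}

We first recall the weak formulation of \eqref{mixed}. Let $H^1_D$ be the closure in $H^1(\Omega)$ of the smooth functions on $\overline\Omega$ that vanish on $D$. It contains every $H^1$ function vanishing near $D$ and hence, by truncation, every Lipschitz function vanishing on $D$. Set
\[
Q(\phi,\psi)=\int_\Omega\big(\nabla\phi\cdot\nabla\psi-\lambda\phi\psi\big).
\]
The weak equation and Rayleigh's principle say that, for all $\phi\in H^1_D$,
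\begin{equation}\label{rayleigh}
Q(u,\phi)=0\qquad\text{and}\qquad Q(\phi,\phi)\geq0.
\end{equation}
We use two more standard facts: $u$ is positive and real-analytic in $\Omega\setminus D$, and $Q(\phi,\phi)=0$ in \eqref{rayleigh} only when $\phi$ is a multiple of $u$.

Our test function is the classical truncated logarithm. It is applied on an annulus in \cite{hatcher}, and without explicit constants in \cite[Section 3.3]{hyperbolic}.

\begin{proof}[Proof of Proposition \ref{estimate}]
Center the disk at the origin, and let
\[
\psi(x)=\min\big\{L,\ \max\{0,\ln(R/|x|)\}\big\}.
\]
Bounding integrals over $\Omega$ by integrals over $\Rbb^2$, we get
\[
\int_\Omega|\nabla\psi|^2\leq2\pi\int_{Re^{-L}}^R\frac{dr}{r}=2\pi L,
\qquad
\int_\Omega\psi\leq2\pi\int_0^R r\ln\frac Rr\,dr=\frac{|\Omega|}{2}.
\]
The Lipschitz function $\phi=L-\psi$ vanishes on $D$ and satisfies $\phi^2\geq L^2-2L\psi$. So \eqref{rayleigh} gives
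\[
\lambda\,L(L-1)|\Omega|\leq\lambda\int_\Omega\phi^2\leq\int_\Omega|\nabla\phi|^2\leq2\pi L.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{proofs}

By a \emph{nodal domain} of a continuous function $f$ on $\Omega$ we mean a connected component of the open set $\{x\in\Omega: f(x)\neq0\}$. We call it positive or negative according to the sign of $f$ on it.

\begin{lem}\label{nodal}
Let $\Omega$, $D$, and $w$ be as in Proposition \ref{quotient}, and suppose that $f=w-u$ vanishes at a point $p\in\Omega\setminus D$. Then $f$ has exactly one positive nodal domain, and the closure of each negative nodal domain meets $\partial\Omega$.
\end{lem}

\begin{proof}
Since $w>0$ and $u\to0$ at $D$, each $z\in D$ has a neighborhood $V_z\subseteq\Rbb^2$ such that $f>0$ on $V_z\cap\Omega$. As $\Omega$ is Lipschitz, we may take $V_z\cap\Omega$ connected. (For convex $\Omega$, a small disk will do.) The nodal domain containing $V_z\cap\Omega$ is a locally constant function of $z$, and $D$ is connected. So one positive nodal domain $P$ contains all points of $\Omega$ near $D$.

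Let $B$ be any other nodal domain, and let $\phi=f\chi_B$. This function vanishes near $D$. Since $f$ is smooth in $\Omega\setminus D$ and zero on $\Omega\cap\partial B$, the function $\phi$ is locally Lipschitz in $\Omega$, with $\nabla\phi=\chi_B\nabla f$ almost everywhere. Hence $\phi\in H^1_D$. It is not a multiple of $u$, because $\phi\not\equiv0$ and $\phi(p)=0$. By \eqref{rayleigh} and Green's formula for $w$,
\begin{equation}\label{key}
0<Q(\phi,\phi)=Q(f,\phi)=Q(w,\phi)=\int_{\partial\Omega\setminus D}\phi\,\partial_\nu w.
\end{equation}
As $\partial_\nu w\leq0$, the trace of $\phi$ must be negative on a set of positive measure. Therefore $B$ is negative and $\overline B$ meets $\partial\Omega$.
\end{proof}

It remains to see that a function with these two properties cannot have a saddle at level zero. This kind of planar argument is classical (compare \cite{am}), as is the local expansion below (compare \cite{hw}). We give both in full.

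\begin{proof}[Proof of Proposition \ref{quotient}]
Suppose that $p\in\Omega\setminus D$ is a critical point of $u/w$. Multiply $w$ by a positive constant so that $w(p)=u(p)$. Then $f=w-u$ satisfies $f(p)=0$ and $\nabla f(p)=0$.

On the connected set $\Omega\setminus D$, the function $f$ solves $\Delta f+\lambda f=0$, so it is analytic. It is not identically zero there, being positive near $D$. The first non-zero homogeneous term of its Taylor series at $p$ has degree $m\geq2$, and the equation forces this term to be harmonic. In suitably rotated polar coordinates about $p$, we thus have
\[
f=c\,r^m\cos m\theta+O(r^{m+1}),\qquad c>0.
\]
For $j=0,1,2,3$, let $S_j$ be the segment $\{0<r\leq\delta,\ \theta=j\pi/m\}$. These four segments are disjoint because $m\geq2$. For small $\delta$, the sign of $f$ on $S_j$ is $(-1)^j$.

By Lemma \ref{nodal}, the open set $\{f>0\}$ is connected, so it contains a simple polygonal arc from $S_0$ to $S_2$. Passing to a subarc, we may assume that it meets $S_0\cup S_2$ only at its endpoints. Joining these endpoints to $p$ along $S_0$ and $S_2$ gives a simple closed polygon $\Gamma\subseteq\Omega$ on which $f\geq0$.

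The polygon $\Gamma$ cuts a small disk about $p$ into two sectors, one meeting $S_1$ and the other meeting $S_3$. One of these sectors lies inside $\Gamma$, so $f<0$ at some point inside $\Gamma$. The nodal domain of that point misses $\Gamma$ and therefore lies inside $\Gamma$ as well. Since $\Omega$ is simply connected, $\Gamma$ and its inside form a compact subset of $\Omega$. This contradicts Lemma \ref{nodal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $D$ lies in the closed disk of radius $Re^{-1-\alpha}$ about any of its points. Proposition \ref{estimate} with $L=1+\alpha$ gives $\lambda\leq(j_0/d)^2$. For $a\in\Omega$, let
\[
w_a(x)=J_0\big(\sqrt\lambda\,|x-a|\big),
\]
a smooth solution of $-\Delta w_a=\lambda w_a$ on $\Rbb^2$. Since $a$ is an interior point, $\sqrt\lambda\,|x-a|<j_0$ for all $x\in\overline\Omega$. Now $J_0$ is positive and decreasing on $[0,j_0)$, and convexity gives $(x-a)\cdot\nu\geq0$ on $\partial\Omega$. Hence $w_a>0$ on $\overline\Omega$ and $\partial_\nu w_a\leq0$ on $\partial\Omega$. By Proposition \ref{quotient},
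\begin{equation}\label{allcenters}
u/w_a\ \text{ has no critical points in }\Omega\setminus D.
\end{equation}
Given $p\in\Omega\setminus D$, take $a=p$. Since $\nabla w_p(p)=0$, it follows that $\nabla u(p)\neq0$.

Finally, $\Omega$ fits in a square of side $d$, so $\alpha\geq2\pi/j_0^2>1$. Therefore $\epsilon=Re^{-2\alpha}<Re^{-1-\alpha}$.
\end{proof}

\section{Examples and a gradient bound}\label{examples}

\begin{eg}
For the unit disk, Theorem \ref{main} raises the admissible diameter of $D$ from about $0.063$ to about $0.092$. The gain is larger for thin domains. For the rectangle $(0,10)\times(0,1)$, the threshold rises from about $5\times10^{-10}$ to about $10^{-5}$.
\end{eg}

\begin{eg}
For simply connected $\Omega$, the pair $(\Omega,D)$ is called \emph{Neumann convex} in \cite{hatcher} if $(x-a)\cdot\nu(x)\geq0$ for all $a\in\Omega\setminus D$ and all $x\in\partial\Omega\setminus D$ at which $\nu$ exists. If moreover $D$ is connected and $\lambda\leq(j_0/d)^2$, then $w_p$ satisfies the hypotheses of Proposition \ref{quotient} for every $p\in\Omega\setminus D$. So $u$ has no critical points in $\Omega\setminus D$, and we also recover \cite[Proposition 1.5]{hatcher}.
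\end{eg}

The proof of Theorem \ref{main} used \eqref{allcenters} only at the center of the Bessel function. Moving the center gives a quantitative statement, which we have not seen elsewhere.

\begin{thm}\label{gradient}
Under the hypotheses of Theorem \ref{main}, for every $p\in\Omega\setminus D$ the point
\[
q=p+\frac{2\nabla u(p)}{\lambda u(p)}
\]
lies outside $\Omega$. In particular, $|\nabla u(p)|\geq\frac\lambda2\,u(p)\operatorname{dist}(p,\partial\Omega)$.
\end{thm}

\begin{proof}
Note that $\lambda>0$, since $u$ is not constant. For $0\leq t<d$, put
\[
g(t)=-\sqrt\lambda\,\frac{J_0'(\sqrt\lambda\,t)}{J_0(\sqrt\lambda\,t)}.
\]
Bessel's equation gives $-sJ_0'(s)=\int_0^s\sigma J_0(\sigma)\,d\sigma\geq\frac12s^2J_0(s)$ for $0\leq s<j_0$. Hence $g(t)\geq\lambda t/2$.

Suppose that $q\in\Omega$, and write $q=p+te$ with $|e|=1$ and $0\leq t<d$. Since $g$ is continuous and $g(0)=0$, there is $\tau\in[0,t]$ with $g(\tau)=\lambda t/2$. The point $a=p+\tau e$ belongs to $\Omega$ by convexity, and
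\[
\nabla\ln w_a(p)=g(\tau)e=\frac\lambda2(q-p)=\nabla\ln u(p).
\]
This contradicts \eqref{allcenters}.
\end{proof}

\end{document}
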